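\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}\def\cH{\mathcal{H}}\def\cI{\mathcal{I}}\def\cU{\mathcal{U}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}
\def\ka{\kappa}\def\la{\lambda}\def\om{\omega}\def\di{\partial}\def\one{\mathbf{1}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Conjecture}[Lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\title[Smooth families through the Fourier matrix]{Smooth families of complex Hadamard matrices through the Fourier matrix. The orders $pq^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
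Let $N=pq^2$, with $p,q$ distinct primes. Barros e S\'a and Bengtsson conjectured that the Fourier matrix of order $N$ lies on two smooth families of complex Hadamard matrices, each of dimension $d=3pq^2-3pq-2q^2+q+1$, which meet along an affine family.

We prove that this holds for $N=12$ and $N=18$, and fails for all the other $N$. The number $d$ is always an upper bound. In particular, the largest smooth families through the Fourier matrices of orders $12$ and $18$ have dimensions $13$ and $22$. The main tool is a product formula for the first obstruction to integrating a tangent vector.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
For a square matrix $H$ with non-zero entries put $(H^\dagger)_{ji}=1/H_{ij}$. A {\em complex Hadamard matrix} of order $N$ is a solution of
\begin{equation}\label{Eq.Had}
HH^\dagger=N\cdot\one
\end{equation}
with entries of modulus one. The basic example is the Fourier matrix $F_N=(\om^{ij})_{i,j\in\Z/N}$, where $\om=\exp(2\pi\sqrt{-1}/N)$. We write the nearby matrices as
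\[
H(a)_{ij}=\om^{ij}\exp a(i,j),\qquad a:(\Z/N)^2\to\C .
\]
We call $a$ a {\em solution} if $H(a)$ satisfies \eqref{Eq.Had}. We call $a$ a {\em real point} if the entries of $H(a)$ have modulus one, i.e., the values of $a$ are purely imaginary.

Adding to $a$ a function of $i$ and a function of $j$ rescales the rows and the columns. We call such sums {\em trivial}. To remove them we pass to the space $W$ of the functions with zero row and column sums.

\begin{Definition}
A {\em smooth family through $F_N$} is a germ at $0$ of a real-analytic submanifold of the real points of $W$ that consists of solutions. It is {\em affine} if it is a linear subspace.
\end{Definition}

We address the following question: {\em how large can a smooth family through $F_N$ be?}

\subsection{The defect and the conjecture}
Let $T\subset W$ be the space of solutions of the linearized equation. Its dimension, the {\em defect} of $F_N$, equals $\sum_{n=1}^{N-1}(\gcd(n,N)-1)$, see \cite{TZ}. It bounds the dimension of any smooth family.

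\begin{Example}
1. If $N$ is a prime power then the defect is attained by affine families, \cite{TZ}.

2. For $N=12$ the defect is $17$, and there are affine families of dimension $9$. Barros e S\'a and Bengtsson \cite{BB} solved \eqref{Eq.Had} by computer up to a finite order. They argued that there are two $13$-dimensional families, meeting in a $9$-dimensional affine one.
\end{Example}

Now let $N=pq^2$, with $p\ne q$ primes, and put $\de=(p-1)(q-1)$. The defect is $4q\de+(q-1)^2$. There are three standard affine families of dimension $2q\de+(q-1)^2$, recalled in section \ref{Sec.Notations}. One of them, the {\em middle} family, is invariant under transposition. The mean of these two numbers is
\[
d=3q\de+(q-1)^2=3pq^2-3pq-2q^2+q+1 .
\]
In \cite[\S9]{BB} the picture found for $N=12$ is conjectured to persist. In our terms:

\begin{Conjecture}\label{Conj}
For $N=pq^2$ there are two smooth families through $F_N$ of dimension $d$, which meet along the middle affine family.
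\end{Conjecture}

\subsection{Contents and the structure of the paper}
The results are stated in section \ref{Sec.Results}. In section \ref{Sec.Potential} we replace \eqref{Eq.Had} by the critical locus of a function $\Psi_N$ on $T$. The proof then has three steps.
\begin{itemize}
\item In section \ref{Sec.pq} we show that $\Psi_{pq}\equiv0$ exactly when $pq=6$.
\item In section \ref{Sec.Quintic} we compute the first non-zero term of $\Psi_{pq^2}$, a quintic, and study the large linear subspaces of its critical locus.
\item In section \ref{Sec.Proof} we decide which of the relevant subspaces are tangent to actual families.
\end{itemize}

\section{The main results and remarks}\label{Sec.Results}

\subsection{Notations}\label{Sec.Notations}
For $\ka=(m,n)\in(\Z/N)^2$ let $\chi_\ka(i,j)=\om^{mi+nj}$. We call both $\ka$ and $\chi_\ka$ a {\em mode}, and we expand $a=\sum a_\ka\chi_\ka$. A mode is {\em null} if $mn=0$. The space $W$ is spanned by the modes with $m\neq0$ and $n\neq0$. The null ones among them span $T$, see \eqref{Eq.E} below. The non-null ones span a complement $T'$.

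Let $N=pq^2$. Write $m_p,n_p$ for the residues modulo $p$, and $m_q,n_q$ for those modulo $q^2$. Then
\[
T=A\oplus B\oplus Z,\qquad Z=X\oplus Y\oplus S,
\]
where the summands are spanned by the following modes.
\[
\begin{array}{c|cccc|c}
 & m_p&n_p&m_q&n_q&\dim\\\hline
A&\neq0&0&0&\text{unit}&q\de\\
B&0&\neq0&\text{unit}&0&q\de\\
X&\neq0&0&\in(q)&\in(q)\setminus0&q\de\\
Y&0&\neq0&\in(q)\setminus0&\in(q)&q\de\\
S&0&0&\in(q)\setminus0&\in(q)\setminus0&(q-1)^2
\end{array}
\]
The components of $t\in T$ are denoted by $t_A,t_B$, etc. Transposition exchanges $A$ with $B$, and $X$ with $Y$. The three affine families are the real points of
\begin{equation}\label{Eq.Affine}
A\oplus X\oplus S,\qquad Z,\qquad B\oplus Y\oplus S .
\end{equation}
The middle family is $Z$. Note that $d=\dim(A\oplus Z)$.

\subsection{The dimensions of smooth families}
\begin{Theorem}\label{Thm.Main}
Let $N=pq^2$, with $p\neq q$ primes.

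1. Every smooth family through $F_N$ has dimension at most $d$.

2. Let $N=12$ or $N=18$. There are two smooth families of dimension $d$, exchanged by transposition, whose intersection is the middle affine family. For $N=18$ there are no other smooth families of this dimension.

3. Let $N\neq12,18$. If $q$ is odd then every smooth family has dimension less than $d$. If $q=2$ then the same holds for every smooth family that contains one of the affine families \eqref{Eq.Affine}.
\end{Theorem}

\begin{Corollary}
Conjecture \ref{Conj} holds if and only if $N\in\{12,18\}$. The maximal dimension of a smooth family through $F_{12}$ is $13$, and through $F_{18}$ it is $22$.
\end{Corollary}

\begin{Remark}
For $N=20$ and $N=50$, part 3 uses a computer-assisted result of \cite[\S7]{BB}: no smooth family through $F_{10}$ has dimension equal to the defect. Everything else is proved below without a computer.
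\end{Remark}

\begin{Remark}
We do not determine the maximal dimension for $N\ne12,18$. In particular, for $N=4p\ge20$ we do not exclude $d$-dimensional families that contain none of the families \eqref{Eq.Affine}. Neither do we claim that the two families of part 2 exhaust all the solutions near $F_N$.
\end{Remark}

\subsection{Relation to the earlier work}
\begin{itemize}
\item The order-by-order study of \eqref{Eq.Had} at $F_N$ is due to \cite{BB}. There it is shown that the defect is not attained when $N\le100$ is neither $6$ nor a prime power. The statements of \cite{BB} on $N=12$, and the evidence for the conjecture, rest on expansions to a finite order.
\item The affine families that we use, and the block decomposition of section \ref{Sec.Blocks}, are instances of the constructions of Di\c t\u a \cite{Dita} and Hosoya--Suzuki \cite{HS}.
\item The description of the solutions as critical points of a potential is that of Bondal--Zhdanovskiy \cite{BZ2}.
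\item Four-dimensional families of order $6$ were constructed by Sz\"oll\H osi \cite{Sz} and Bondal--Zhdanovskiy \cite{BZ1}. We need such a family to be smooth at $F_6$. This was observed numerically in \cite{SNS}, and checked to order $100$ in \cite{BB}. We include a proof, based on an identity from \cite{BZ1}.
\end{itemize}

\section{The equations and the reduced potential}\label{Sec.Potential}

\subsection{Transition to the tangent space}
Put $E=\frac1NHH^\dagger-\one$ and write $E_{i,i+n}=\sum_mE_{(m,n)}\om^{mi}$. Then
\begin{equation}\label{Eq.E}
E_{(m,n)}=\text{the coefficient of $\chi_{(m,n)}$ in }\ \exp\big(a(i,j)-a(i+n,j)\big)-1 .
\end{equation}
The linear part of $E_{(m,n)}$ is $(1-\om^{mn})a_{(m,n)}$. Consider the germ
\[
\Phi_N(a)=\log\frac{\det H(a)}{\det F_N}-\frac1N\sum_{i,j}a(i,j).
\]
It is unchanged by adding trivial functions. It is also invariant under the translations of $(\Z/N)^2$, under $(i,j)\mapsto(-i,-j)$, and under transposition. We have
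\[
\frac{\di\Phi_N}{\di a(i,j)}=H_{ij}(H^{-1})_{ji}-\frac1N=-H_{ij}(H^{-1}E)_{ji}.
\]
Thus the derivatives of $\Phi_N$ and the entries of $E$ generate the same ideal, $\cI$. Evaluating the coefficients of this relation at $a=0$ we get
\begin{equation}\label{Eq.Grad}
\di\Phi_N/\di a_{-\ka}\equiv-N\om^{-mn}E_\ka\quad \mathrm{mod}\ \mathfrak m\cI,\qquad\ka=(m,n),
\end{equation}
where $\mathfrak m$ is the maximal ideal.

In particular, the Hessian of $\Phi_N|_W$ has kernel $T$ and is non-degenerate on $T'$. So there is a unique holomorphic germ $w:(T,0)\to(T',0)$ such that the $T'$-derivatives of $\Phi_N$ vanish at $t+w(t)$. Its order is at least $2$. Define the {\em reduced potential}
\[
\Psi_N(t)=-\tfrac1N\Phi_N\big(t+w(t)\big).
\]
The map $t\mapsto t+w(t)$ identifies the critical scheme of $\Psi_N$ with the scheme of solutions in $W$. We extend $\Psi_N$ to the span of all the null modes by ignoring the trivial part. It inherits the symmetries of $\Phi_N$. In particular,
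\begin{equation}\label{Eq.Momentum}
\text{if }t_{\ka_1}\cdots t_{\ka_r}\text{ occurs in }\Psi_N\text{ then }\ka_1+\dots+\ka_r=0 .
\end{equation}
The next statement is immediate from \eqref{Eq.Grad} and the equality of the two ideals.

\begin{Lemma}\label{Lem.Leading}
Suppose $\Psi_N$ has order at least $r+1$. Then $E(t+w(t))$ has order at least $r$. For any mode $\ka$ of $T$ we have $\di\Psi_N/\di t_{-\ka}\equiv E_\ka(t+w(t))$ modulo the terms of order $r+1$.
\end{Lemma}

The set of solutions is stable under the involution $a\mapsto-\bar a$, whose fixed points are the real points. Hence, if the solutions in a stable subspace of $W$ form a complex manifold, then its real points form a smooth family of the same dimension.

\subsection{Expansion along a Di\c t\u a family}
Let $N=N_1N_2$ with coprime factors. Write $\om=\zeta\xi$, with $\zeta,\xi$ of orders $N_1,N_2$. Label the rows by $(k,r)\in\Z/N_1\times\Z/N_2$ and the columns by $(s,u)$, so that $F_N=(\zeta^{ks}\xi^{ru})$. Let $\cD\subset T$ be the space of those elements of $W$ that depend only on $(k,u)$. Every $\phi\in\cD$ is a solution.

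Take variables $\ep_i$ with $\ep_i^2=0$, and pairs $(b_i,c_i)\in\Z/N_1\times\Z/N_2$. Let $\al_i$ and $\be_i$ be the operators that substitute $k+b_i$ for $k$, and $u+c_i$ for $u$. For a set of indices $I$ we denote by $\ep_I,\al_I,\be_I$ the products over $I$, and by $b_I,c_I$ the sums. Put
\[
a=\phi+\sum_{I\ne\emptyset}\ep_If_I(k,u)\zeta^{b_Is}\xi^{c_Ir},\qquad
\sum_J\ep_JU^{\pm}_J=\exp\Big(\pm\sum_I\ep_If_I\Big).
\]
Take the coefficient of $\ep_I$ in the entry of $HH^\dagger$ for the rows $(k,r)$ and $(k+b,r')$. The sum over $s$ forces $b=b_I$. The Fourier inversion in $r-r'$ then turns \eqref{Eq.Had} into
\begin{equation}\label{Eq.Dita}
\sum_{J\subseteq I}\be_J^{-1}\Big(R_I\cdot U^+_J\cdot\al_IU^-_{I\setminus J}\Big)=0,\qquad R_I=\exp\big((1-\al_I)\phi\big).
\end{equation}
For $|I|=1$ this is the linearized equation
\begin{equation}\label{Eq.Lin}
\be^{-1}(Rf)=R\cdot\al f .
\end{equation}

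\begin{Lemma}\label{Lem.Cube}
Every monomial of $\Psi_N$ has at least three factors whose modes lie outside $\cD$. The same holds for the transposed space $\cD^t$. In particular, $\Psi_{pq}$ has order at least $6$.
\end{Lemma}
\begin{proof}
Equation \eqref{Eq.Lin} reads $\al\be f=f\cdot R/\be R$. As $N_1,N_2$ are coprime, each orbit of the shift $\al\be$ is $\be$-invariant. So the product of $R/\be R$ over an orbit is $1$, and each orbit carries exactly one solution up to a scalar. Thus the corank of the Hessian of $\Phi_N$ is constant along $\cD$. Therefore the Hessian of $\Psi_N$ vanishes on $\cD$, as do $\Psi_N$ and its gradient. For the last statement note that $T=\cD\oplus\cD^t$ when $N=pq$.
\end{proof}

\subsection{The block decomposition}\label{Sec.Blocks}
Let $N=pq^2$, and let $\cU$ be the space of functions with $a(i+pq,j)=a(i,j)$. It is spanned by the modes with $q\mid m$, so $T\cap\cU=A\oplus Z$. For $a\in\cU$ and $0\le h<q$ define the {\em block} $a_{[h]}(i,j)=a(i,h+qj)$. This is a function on $(\Z/pq)^2$.

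\begin{Lemma}\label{Lem.Blocks}
For $t\in A\oplus Z$ we have $\Psi_N(t)=\sum_h\Psi_{pq}(t_{[h]})$. The $B$-derivatives of $\Psi_N$ vanish on $A\oplus Z$.
\end{Lemma}
\begin{proof}
For $a\in\cU$ and $0\le i<pq$ we have
\[
H(a)_{i+pql,\,h+qj}=\om^{pqlh}\,\om^{ih}\,H(a_{[h]})_{ij}.
\]
So $H(a)$ is a constant matrix times a block-diagonal one, and $\Phi_N(a)=\sum_h\Phi_{pq}(a_{[h]})$. The isomorphism $a\mapsto(a_{[h]})_h$ sends the mode $(qm,n)$ to multiples of the mode $(m,n)$. Hence it respects the splitting into the null and the non-null parts. As $w(t)\in\cU$, the formula follows from the uniqueness of $w$. Finally, by \eqref{Eq.Momentum} taken modulo $q$, no monomial of $\Psi_N$ has exactly one factor from $B$.
\end{proof}

The spaces $A$ and $Y$ are stable under multiplication by the functions of $j$ mod $q$. So $A=\oplus A_h$ and $Y=\oplus Y_h$, where $A_h,Y_h$ are supported on the columns $j\equiv h$ mod $q$. The $h$-th block maps $A_h$ and $Y_h$ isomorphically onto the spaces $\cD$ and $\cD^t$ of order $pq$. The blocks of $X\oplus S$ are trivial. It follows that the spaces \eqref{Eq.Affine} consist of solutions.

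The transposed statements hold on $B\oplus Z$. There $B=\oplus B_h$ and $X=\oplus X_h$, where $B_h,X_h$ are supported on the rows $i\equiv h$ mod $q$. All these summands have dimension $\de$.

\section{The jet-by-jet obstructions in order $pq$}\label{Sec.pq}

\begin{Proposition}\label{Prop.pq}
Let $p\neq q$ be primes. Then $\Psi_{pq}\equiv0$ if and only if $pq=6$.
\end{Proposition}

The proof occupies this section.

\subsection{The order 6}
For a $3\times3$ matrix $G$ put $P(G)=\prod_{i<k}(G_{ik}G_{ki}-1)$, and define $\nabla(G)$ by $dP=\mathrm{tr}(\nabla(G)dG)$. The matrix $\nabla(G)$ is an odd function of the off-diagonal entries of $G$. Any $3\times3$ matrix $M$ with non-zero entries satisfies the identity of \cite{BZ1}:
\[
P(MM^\dagger)=P(M^\dagger M).
\]
Indeed, $(\sum x_j)(\sum x_j^{-1})-1=\prod_{j<l}(x_j+x_l)/x_1x_2x_3$. Hence both sides equal the product of the nine $2\times2$ permanents of $M$, divided by $\prod M_{ij}^2$.

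Put $K=\nabla(MM^\dagger)$ and $K'=\nabla(M^\dagger M)$. Differentiate the identity in $\log M_{ij}$ to get
\[
M^\dagger_{ji}(KM-MK')_{ij}=M_{ij}(M^\dagger K-K'M^\dagger)_{ji}.
\]
This means that the vector field $\dot M=KM-MK'$ satisfies $\dot{M^\dagger}=K'M^\dagger-M^\dagger K$.

Split $H$ into four $3\times3$ blocks. Apply this vector field to the two diagonal blocks, and its negative to the other two. The ideal $\cI$ contains the entries of both $HH^\dagger-6\cdot\one$ and $H^\dagger H-6\cdot\one$. So, modulo $\cI$, two blocks in the same rows have opposite matrices $K$. Likewise two blocks in the same columns have opposite matrices $K'$. Therefore
\[
\dot H\equiv\mathbf KH-H\mathbf K',\qquad \dot{H^\dagger}\equiv\mathbf K'H^\dagger-H^\dagger\mathbf K
\]
for some block-diagonal matrices $\mathbf K,\mathbf K'$. The derivative of $HH^\dagger$ is then $[\mathbf K,HH^\dagger]\equiv0$. Thus this vector field preserves $\cI$.

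Let the first block $M$ consist of the rows $-1,0,1$ and the columns $0,1,3$. At $F_6$ two factors of $P(MM^\dagger)$ vanish, so $K=0$. The entries of $M^\dagger M$ at the places $(0,1),(1,3),(0,3)$ are $2,0,-1$. So the only non-zero entries of $K'$ are $K'_{03}=K'_{30}=3$. Hence $\dot a(i,0)=-3(-1)^i$ and $\dot a(i,1)=0$ for $i=-1,0,1$. This vector is not trivial.

Consider the values at $0$ of all the vector fields that preserve $\cI$. They form a subspace of the Zariski tangent space, which contains the trivial functions and a non-trivial one. It is invariant under the symmetries of $\Phi_6$. The translations separate the four modes $(\pm2,3),(3,\pm2)$ of $T$, and the other symmetries permute them transitively. So this subspace is the whole tangent space.

We finish by the classical argument of Zariski. Suppose the Jacobian ideal of $\Psi_6$ is non-zero, and take its element of minimal order. A derivation with a suitable value at $0$ preserves the ideal and lowers this order, a contradiction. Hence $\Psi_6\equiv0$.

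\subsection{The odd orders}
Suppose $\Psi_{pq}\equiv0$. Then the scheme of solutions is smooth near $0$. So, for small $\phi\in\cD$, any solution of \eqref{Eq.Dita} for all $J\subsetneq I$ extends to $I$. (The linearized equation respects the decomposition by $(b,c)$, so the new term can be taken of the prescribed form.)

We take all $b_i=c_i=1$ and drop the indices of $\al,\be$. Put
\[
L(\al,\be)=-\frac{(1-\al)(1-\be)}{1-\al\be},\qquad R_l=\exp\big((1-\al^l)\phi\big).
\]
The rational functions of $\al,\be$ act on $\cD$ through the eigenvalues. We use the identities
\begin{equation}\label{Eq.L}
1-\al+\al L=\frac{(1-\al)^2}{1-\al\be},\qquad 1-\al+L=\be\,\frac{(1-\al)^2}{1-\al\be}.
\end{equation}
The functions $G_l=\exp(L(\al^l,\be^l)\phi)$ satisfy $\be^{-l}(R_lG_l)=R_l\cdot\al^lG_l$. Denote this common value by $\Lambda_l$. In particular $f=G_1$ solves \eqref{Eq.Lin}.

For $f_1=f_2=f$, equation \eqref{Eq.Dita} becomes
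\begin{equation}\label{Eq.Second}
\be^{-2}\big(R_2(f^2+f_{12})\big)+R_2\cdot\al^2(f^2-f_{12})=2\be^{-1}\big(R_2\cdot f\cdot\al^2f\big).
\end{equation}
The right hand side equals $2\exp\Big(\frac{(1-\al)^2(\al+\be)}{\be(1-\al\be)}\phi\Big)$.

Let $pq$ be odd. Put
\[
\psi=\log\frac{f^2}{G_2}=-\frac{(1-\al)^2(1-\be)^2}{1-\al^2\be^2}\,\phi .
\]
This is an arbitrary small element of $\cD$. By \eqref{Eq.L}, the right hand side of \eqref{Eq.Second} divided by $\Lambda_2$ equals $2\exp(-\al\be^{-1}\psi)$. Divide \eqref{Eq.Second} by $\Lambda_2$ and sum over $(k,u)$. The terms with $f_{12}$ cancel, and we get $\sum e^{\psi}=\sum e^{-\psi}$. This forces $\sum\psi^3=0$ on $\cD$. But this fails for $\psi(k,u)=v(k)v(u)$ with $v=(2,-1,-1,0,\dots,0)$. Hence $\Psi_{pq}\not\equiv0$.

\subsection{The even orders}
For the order $10$ the claim is the result of \cite[\S7]{BB} quoted in section \ref{Sec.Results}. Let now $N_1\ge7$ be a prime and $N_2=2$, and suppose again that the reduced potential vanishes. Here $\be^2=1$ and $\be\phi=-\phi$.

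Put $g=f^2$. Equation \eqref{Eq.Second}, divided by $R_2$, reads $(1-\al^2)f_{12}=-(1-\al)^2g$. We take all the $f_{ij}$ equal to $y=-(1-\al)(1+\al)^{-1}g$. For $|I|=3$ equation \eqref{Eq.Dita} becomes
\begin{multline*}
\be\big(R_3(f_{123}+3yf+f^3)\big)-3R_3(g+y)\cdot\al^3f\\
+3\be\big(R_3f\cdot\al^3(g-y)\big)+R_3\cdot\al^3(-f_{123}+3yf-f^3)=0 .
\end{multline*}
Divide by $\Lambda_3$ and sum over $(k,u)$. We get $\sum(f/G_3)\cdot Qg=0$, where
\[
Q=-(2-\al^3-\al^{-3})\frac{1-\al}{1+\al}+\al^3-\al^{-3}=-\frac{2(1-\al^3)(1+\al^2)}{\al^2(1+\al)} .
\]
Write $Q=\sum_{l\in\Z/N_1}Q_l\al^l$. This operator is odd under $\al\mapsto\al^{-1}$, so $Q_0=0$. The formula for $(1+\al)Q$ then gives $Q_1=2$, $Q_2=-2$, $Q_3=4$.

Define $\eta$ by $(-1)^u\eta_k=\log(f/G_3)=\frac{4\al(1-\al)}{1+\al^3}\phi$. It is an arbitrary small function on $\Z/N_1$ with zero sum. We have $\log g=(-1)^u(\eta_k-\eta_{k-1}-\eta_{k+1})$. So the condition becomes
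\[
\sum_{k,l}Q_l\cosh(\ell_{k,l})=0,\qquad \ell_{k,l}=\eta_k+\eta_{k+l}-\eta_{k+l-1}-\eta_{k+l+1}.
\]
The coefficients of each $\ell_{k,l}$ sum to zero. Hence distinct forms $\pm\ell_{k,l}$ remain distinct on the hyperplane $\sum\eta_k=0$.

Consider $\ell_{0,3}=\eta_0+\eta_3-\eta_2-\eta_4$. The equality $\ell_{k,l}=\ell_{0,3}$ forces $(k,l)=(0,3)$. The equality $\ell_{k,l}=-\ell_{0,3}$ would force $3\equiv\pm2$ mod $N_1$, which is false. So $\exp(\ell_{0,3})$ occurs exactly once, with a non-zero coefficient. This contradicts the linear independence of exponentials, and proves Proposition \ref{Prop.pq}.\qed

\section{The first obstruction in order $pq^2$}\label{Sec.Quintic}
From now on $N=pq^2$ and $\Psi=\Psi_N$. We write $\om=\zeta\xi$, with $\xi$ of order $q^2$. Denote by $\Theta$ the part of $\Psi$ of degree $5$.

\subsection{The product formula}
\begin{Lemma}\label{Lem.Shape}
The germ $\Psi$ has order at least $5$. Each monomial of $\Theta$ has two factors from $A$, two from $B$, and one from $Z$. The mode of the last factor has $m_q\neq0$ and $n_q\neq0$.
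\end{Lemma}
\begin{proof}
The monomials with no factor from $B$, or none from $A$, have degree at least $6$, by Lemmas \ref{Lem.Blocks} and \ref{Lem.Cube}. Any other monomial has at least two factors from each of $A$ and $B$, by \eqref{Eq.Momentum}. Now apply Lemma \ref{Lem.Cube} with $N_1=p$, $N_2=q^2$. Here $\cD\supset A$ is spanned by the modes of $T$ with $m_q=0$, and $\cD^t\supset B$ by those with $n_q=0$.
\end{proof}

Call an ordered pair $\pi=(\ka_1,\ka_2)$ of modes of $A$ {\em admissible} if $(n_1+n_2)_q\in(q)\setminus0$. For such a pair let $D_\pi$ be the diagonal operator on $B$ that multiplies the mode $\ka=(m,n)$ by
\[
D_\pi(\ka)=\frac{(1-\al_1)(1-\al_2)(1-\be_1\be_2)}{(1-\al_1\be_1)(1-\al_2\be_2)},\qquad\al_i=\om^{m_in},\quad\be_i=\om^{n_im}.
\]
The roots of unity $\al_i$, $\be_i$ and $\be_1\be_2$ have orders $p$, $q^2$ and $q$. So $D_\pi$ is invertible. It preserves the real points, as $D_\pi(-\ka)=\overline{D_\pi(\ka)}$.

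For $v\in B$ and $\mu\in(q)\setminus0\subset\Z/q^2$ put
\[
\nu_h(v)=\frac1{N^2}\sum_{i\equiv h\ (q)}\ \sum_jv(i,j)^2,\qquad C_\mu(v)=\sum_{h=0}^{q-1}\xi^{\mu h}\nu_h(v).
\]
The form $\nu_h$ is definite on the real points of $B_h$, so each $C_\mu$ is non-degenerate. All the $C_\mu(v)$ vanish exactly when the numbers $\nu_h(v)$ are all equal. Thus:
\begin{equation}\label{Eq.Positive}
\begin{array}{l}
\text{if $v\ne0$ is a real point of $B$ and $C_\mu(v)=0$ for all $\mu$,}\\
\text{then $v$ has a non-zero component in every $B_h$.}
\end{array}
\end{equation}
Let $\ka(\pi,\mu)$ be the mode of $X\oplus S$ with $m_p=-(m_1+m_2)_p$, $m_q=\mu$ and $n=-n_1-n_2$.

\begin{Proposition}\label{Prop.Formula}
For $t_Y=0$ we have
\[
\Theta(t)=\frac14\sum_{\pi\ \mathrm{admissible}}t_{\ka_1}t_{\ka_2}\sum_{\mu\in(q)\setminus0}|1-\xi^{n_1\mu}|^2\ t_{\ka(\pi,\mu)}\ C_\mu(D_\pi t_B).
\]
\end{Proposition}
\begin{proof}
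Let $\ka_3=\ka(\pi,\mu)$, and let $\ka_4,\ka_5$ be modes of $B$ with $\ka_1+\dots+\ka_5=0$. Put $\ga=\om^{n_1m_3}=\xi^{n_1\mu}$. By \eqref{Eq.Momentum} and Lemma \ref{Lem.Shape} it suffices to prove that
\[
c:=\frac{\di^5\Psi}{\di t_{\ka_1}\cdots\di t_{\ka_5}}(0)=|1-\ga|^2D_\pi(\ka_4)D_\pi(\ka_5).
\]
Take $t=\sum_{i\le4}\ep_i\chi_{\ka_i}$. As $w$ vanishes on $A\oplus X\oplus S$, we have
\[
t+w(t)=\sum_{i\le3}\ep_i\chi_{\ka_i}+\ep_4\sum_{J\subseteq\{1,2,3\}}\ep_Jf_J\,\chi_{\ka_J+\ka_4},\qquad f_J\in\C,\quad f_\emptyset=1.
\]
For $i\le3$ put $\al_i=\om^{m_in_4}$, $\be_i=\om^{n_im_4}$ and $\la_i=\al_i\be_i$. Then $\prod\al_i=\prod\be_i=1$ and $\la_i\ne1$. Among the numbers $\om^{n_im_j}$ with $i,j\le3$, only $\om^{n_1m_3}=\ga$ and $\om^{n_2m_3}=\ga^{-1}$ differ from $1$. So, by \eqref{Eq.E}, the coefficient of $\ep_I\ep_4$ in $E_{\ka_I+\ka_4}$ is
\[
e_I=\sum_{J\subseteq I}f_J\Big(1-\be_I\prod_{i\in J}x_i\Big)\prod_{i\in I\setminus J}(1-x_i).
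\]
Here $x_i=\al_i$, with two exceptions: $x_3=\al_3\ga$ for $I=\{1,3\}$, and $x_3=\al_3\ga^{-1}$ for $I=\{2,3\}$. By Lemma \ref{Lem.Leading} we have $e_I=0$ for $|I|\le2$, and $e_{123}=c$.

The equations $e_i=0$ give $f_i=L(\al_i,\be_i)$. If each $f_J$ is replaced by $\prod_{i\in J}f_i$, then $e_I$ turns into
\[
\prod_{i\in I}(1-x_i+f_i)-\be_I\prod_{i\in I}(1-x_i+x_if_i).
\]
By \eqref{Eq.L} this vanishes when all $x_i=\al_i$. For $I=\{1,3\}$ it equals
\[
\be_1\frac{(1-\al_1)^2}{1-\la_1}\,\sigma(1-\ga),\qquad\text{where}\quad\sigma=\al_3\frac{(1-\be_3)^2}{1-\la_3}.
\]
Put $\la_1'=(\ga\la_1)^{-1}$ and $\la_2'=\ga\la_2^{-1}$. Both differ from $1$, as $\al_1,\al_2\neq1$. We get $f_{12}=f_1f_2$ and $f_{i3}=f_if_3+\rho_i$, with
\[
\rho_1=\frac{\sigma\la_1|1-\al_1|^2(1-\ga)}{(1-\la_1)(1-\la_2')},\qquad
\rho_2=\frac{\sigma\la_2|1-\al_2|^2(1-\ga^{-1})}{(1-\la_2)(1-\la_1')}.
\]
The coefficient of $f_{123}$ in $e_{123}$ is zero. Therefore $c=\rho_1|1-\al_2|^2+\rho_2|1-\al_1|^2$. Now
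\[
\la_1(1-\ga)(1-\la_2)(1-\la_1')+\la_2(1-\ga^{-1})(1-\la_1)(1-\la_2')=|1-\ga|^2(1-\la_1\la_2),
\]
and $\sigma(1-\la_1\la_2)=|1-\be_3|^2$. Hence
\[
c=\frac{|1-\ga|^2\,|1-\al_1|^2\,|1-\al_2|^2\,|1-\be_1\be_2|^2}{(1-\la_1)(1-\la_2)(1-\la_1')(1-\la_2')}.
\]
Replacing $\ka_4$ by $\ka_5$ inverts $\al_1$, $\al_2$ and $\be_1\be_2$, and turns $\la_i$ into $\la_i'$. This proves the formula.
\end{proof}

The gradient of $\Theta$ along $B$ has the form $\cH(t_A,t_Z)t_B$, where $\cH$ is a matrix of cubic forms.

\begin{Corollary}\label{Cor.Hess}
The matrix $\cH$ is invertible at some point of $A\oplus S$.
\end{Corollary}
\begin{proof}
Take an admissible $\pi$ with $m_1+m_2=0$. For $t_A=\chi_{\ka_1}+\chi_{\ka_2}$ and $t_Z=\chi_{\ka(\pi,\mu)}$, the quintic is a non-zero multiple of $C_\mu(D_\pi t_B)$.
\end{proof}

\subsection{Large subspaces in the critical locus}
\begin{Proposition}\label{Prop.Subspaces}
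Let $V\subseteq T$ be a subspace spanned by its real points, on which the gradient of $\Theta$ vanishes. Suppose $\dim V\ge d$.

1. We have $\dim V=d$.

2. If $q$ is odd, or $V$ contains $A\oplus S$ or $B\oplus S$, then $V=A\oplus Z$ or $V=B\oplus Z$.

3. Suppose $V\supseteq Z$ and $V$ is neither of these two spaces. Then $q=2$ and $V=V_A\oplus V_B\oplus Z$, with $V_A\subset A$ and $V_B\subset B$. For some admissible $\pi$ with $m_1+m_2=0$, the space $D_\pi V_B$ projects isomorphically onto each $B_h$.
\end{Proposition}
\begin{proof}
If $V$ projects to zero in $A$ or in $B$ then all the statements hold. This is the case when $V\supseteq A\oplus S$. Indeed, let $t$ be the point of Corollary \ref{Cor.Hess} and let $v\in V$. The coefficient of $\tau^3$ in the $B$-gradient at $v+\tau t$ is $\cH(t)v_B$, so $v_B=0$. The case $V\supseteq B\oplus S$ is symmetric. Assume from now on that both projections are non-zero.

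{\em Step 1. Suppose $V\supseteq Z$.} Choose a mode $\ka_2$ of $A$ with $t_{\ka_2}\not\equiv0$ on $V$. Complete it to an admissible pair $\pi$ with $m_1+m_2=0$. Take $t_Z=\chi_{\ka(\pi,\mu)}$ in the equation $\di\Theta/\di t_{\ka_1}=0$. We get $C_\mu(D_\pi t_B)\equiv0$ on $V$, for every $\mu$.

By \eqref{Eq.Positive} the space $D_\pi(\mathrm{pr}_BV)$ projects injectively to each $B_h$. So $\dim\mathrm{pr}_BV\le\de$. By symmetry $\dim\mathrm{pr}_AV\le\de$. As $\dim V/Z\ge q\de$, we get $q=2$, and equality everywhere. This proves part 3, and also parts 1 and 2 in this case.

{\em Step 2. Suppose $V\not\supseteq Z$.} The quintic is homogeneous in each of $t_A,t_B,t_Z$. So we can rescale these variables separately and pass to the limit. This replaces $V$ by
\[
V_A\oplus V_B\oplus V_Z=\mathrm{pr}_AV\oplus\mathrm{pr}_B\big(V\cap(B\oplus Z)\big)\oplus(V\cap Z),
\]
which has the same dimension and satisfies the same assumptions. The codimensions of the summands in $A,B,Z$ satisfy $c_A+c_B+c_Z\le q\de$ and $c_Z>0$. Thus $V_A$ and $V_B$ are non-zero. After a transposition we can assume $c_A<q\de/2$.

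Fix $n_0\in(q)\setminus0$. For $0\le l<p$ call $\pi$ a {\em pair of level $l$} if $(n_1+n_2)_q=n_0$ and $(m_1+m_2)_p=l$. Let $Z_l$ be the span of the $q-1$ modes with
\[
m_p=-l,\quad n_p=0,\quad m_q\in(q)\setminus0,\quad n_q=-n_0 .
\]

We claim that $\dim V_B\le\de$. Otherwise, by \eqref{Eq.Positive}, for each $\pi$ some form $C_\mu\circ D_\pi$ is non-zero on $V_B$. Take a generic $t_B\in V_B$ and a generic derivative of $\Theta$ along $Z_0$. This is a quadratic form in $t_A$, whose non-zero entries are exactly those at the pairs of level $0$. Each row has one such entry, so the form is non-degenerate. It vanishes on $V_A$, contradicting $c_A<q\de/2$. Thus
\begin{equation}\label{Eq.Codim}
c_B\ge(q-1)\de,\qquad c_A+c_Z\le\de .
\end{equation}

{\em Step 3.} Put $l_1=\lfloor c_Z/(q-1)\rfloor\le p-1$. There is a non-zero $z\in V_Z\cap(Z_0\oplus\dots\oplus Z_{l_1})$. Let $l\le l_1$ be the highest level at which $z$ has a non-zero component. Fix a non-zero real point $t_B\in V_B$. The following quadratic forms in $t_A$ vanish on $V_A$:
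\begin{itemize}
\item[(i)] the derivatives of $\Theta$ along $Z_l$, at the point $(t_A,t_B,z)$;
\item[(ii)] the derivatives of $\Theta$ along $B$, at the same point.
\end{itemize}
Their matrices are supported on the pairs of levels $0,\dots,l$.

At each pair $\pi$ of level $l$, one of these forms has a non-zero entry. Indeed, suppose that all the entries of type (i) vanish at $\pi$. By \eqref{Eq.Positive} the vector $v=D_\pi t_B$ has a non-zero component $v_h$ in every $B_h$. The coefficient of $t_{\ka_1}t_{\ka_2}$ in $\Theta$ is a non-zero multiple of
\[
\sum_h\theta(h)\nu_h(v),\qquad\text{where}\quad\theta(h)=\sum_\mu|1-\xi^{n_1\mu}|^2z_{\ka(\pi,\mu)}\xi^{\mu h}\not\equiv0 .
\]
If $\theta(h)\neq0$ then its derivative in the direction $D_\pi^{-1}v_h$ is non-zero.

Take a linear combination of the forms (i) and (ii) whose entries of level $l$ are all non-zero. Restrict it to the modes with $m_p\in\{l+1,\dots,p-1\}$. The matrix splits into $q(q-1)$ blocks, indexed by $(n_1)_q$. In each block the entries with $(m_1)_p+(m_2)_p>p+l$ vanish, and those with $(m_1)_p+(m_2)_p=p+l$ do not. So the blocks are invertible, and the rank is at least
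\[
q(q-1)(p-1-l)\ge q(\de-c_Z).
\]
A form that vanishes on $V_A$ has rank at most $2c_A$. With \eqref{Eq.Codim} this gives
\[
q(\de-c_Z)\le2c_A\le2(\de-c_Z).
\]
Hence $c_A+c_Z=\de$ and $\dim V=d$. This proves part 1.

{\em Step 4.} Let $q$ be odd. The last inequality forces $c_Z=\de$ and $V_A=A$. So all the derivatives of $\Theta$ along $Z$ and $B$ vanish identically in $t_A$.

Let $Z'$ be the span of all the modes $\ka(\pi,\mu)$. Apply the argument on the entries from Step 3 to each admissible $\pi$. It gives $V_Z\cap Z'=0$. But $\dim Z'=p(q-1)^2$ for odd $p$, and $\dim Z'=(q-1)^2$ for $p=2$. In both cases $\dim Z'>\de=c_Z$, a contradiction. This proves part 2.
\end{proof}

\section{From the tangent spaces to the families}\label{Sec.Proof}
Let $M$ be a smooth family. We identify it with its projection to $T$. The gradient of $\Psi$ vanishes on $M$, hence the gradient of $\Theta$ vanishes on the complexified tangent space $V$ of $M$ at $0$.

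\subsection{Two rigidity statements}
\begin{Lemma}\label{Lem.Pure}
Suppose $V=A\oplus Z$. Then $t_B=0$ on $M$, and $\Psi_{pq}\equiv0$.
\end{Lemma}
\begin{proof}
The family is a graph, $t_B=\psi(t_A,t_Z)$. Suppose $\psi\not\equiv0$, and let $\psi_r$ be its lowest homogeneous part, $r\ge2$. Substitute $\psi$ into the $B$-gradient of $\Psi$. Every monomial of this gradient has degree at least $4$ and has a factor from $B$. The monomials with two or more such factors acquire order at least $2r+2>r+3$. So the part of degree $r+3$ is $\cH\psi_r$. It is non-zero by Corollary \ref{Cor.Hess}, a contradiction.

Thus $\psi\equiv0$, and $\Psi$ vanishes on $A\oplus Z$. Now apply Lemma \ref{Lem.Blocks}.
\end{proof}

\begin{Lemma}\label{Lem.Mixed}
Suppose $V$ is as in part 3 of Proposition \ref{Prop.Subspaces}. Then $\Psi_{2p}\equiv0$.
\end{Lemma}
\begin{proof}
Here $q=2$. An admissible pair with $m_1+m_2=0$ has $n_1=n_2$. So $\al_2=\al_1^{-1}$ and $\be_1=\be_2=\pm\sqrt{-1}$. Therefore
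\[
D_\pi(\ka)=-2\sigma\be_1^{-1},\qquad\sigma=\frac{|1-\al_1|^2}{\al_1+\al_1^{-1}}\in\mathbb R\setminus0 .
\]
The number $\sigma=\sigma_{kl}$ depends only on the classes $k=\pm(m_1)_p$ and $l=\pm n_p$. The multiplier $\sigma$ preserves $B_0$ and $B_1$. The multiplier $\be_1^{-1}$ is a shift of the rows by an odd number, and swaps them. So $V_B$ itself projects isomorphically onto $B_0$ and onto $B_1$. By transposition, $V_A$ projects isomorphically onto $A_0$.

Let $s$ be the coordinate on the line $S$. For $t_X=t_Y=0$, Proposition \ref{Prop.Formula} gives
\begin{equation}\label{Eq.q2}
\Theta=-4s\sum_{k,l}\sigma_{kl}^2\,\big(\nu'_0(t_A^k)-\nu'_1(t_A^k)\big)\big(\nu_0(t_B^l)-\nu_1(t_B^l)\big).
\end{equation}
Here $t_A^k$ and $t_B^l$ are the components with $\pm m_p=k$ and $\pm n_p=l$, and $\nu'_h$ is the transpose of $\nu_h$.

The components $(t_{A_0},t_{B_0},t_Z)$ are coordinates on $M$. Consider the submanifold
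\[
M'=\{t_{A_0}=0,\ t_{X_1}=0,\ t_Y=0\}\subset M,
\]
with coordinates $(t_{B_0},t_{X_0},s)$. On $M'$ we have $t_A=\psi\in A_1$, where $\psi$ has no linear part. The linear part of $t_{B_1}$ is an invertible function of $t_{B_0}$. Suppose $\psi\not\equiv0$, and let $\psi_r$ be its lowest homogeneous part.

Let $\mathcal E$ be the Euler vector field of $B_1$, so that $\mathcal E\Psi=0$ on $M'$. By the transposed Lemma \ref{Lem.Blocks},
\begin{equation}\label{Eq.TwoBlocks}
\Psi|_{t_A=0}=\Psi_{2p}(t_{B_0},t_{X_0})+\Psi_{2p}(t_{B_1},t_{X_1}).
\end{equation}
The second summand vanishes for $t_{X_1}=0$, by Lemma \ref{Lem.Cube}. So the monomials with no factor from $A$ contribute nothing to $\mathcal E\Psi|_{M'}$. The other monomials have degree at least $5$ and at least two factors from $A$. Hence the part of $\mathcal E\Psi|_{M'}$ of degree $2r+3$ is $\mathcal E\Theta$, evaluated at $t_A=\psi_r$ and at the linear part of $t_B$.

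By \eqref{Eq.q2} and the definiteness of $\nu_1$ and $\nu_1'$, at the real points its modulus is at least
\[
\big(C|s|-C'\|t_{X_0}\|\big)\,\|\psi_r\|^2\,\|t_{B_0}\|^2,\qquad C,C'>0 .
\]
This is positive at some points, a contradiction. Thus $t_A=0$ on $M'$. Then \eqref{Eq.TwoBlocks} shows that the gradient of $\Psi_{2p}(t_{B_0},t_{X_0})$ vanishes identically.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Main}}\

{\bf 1.} This is part 1 of Proposition \ref{Prop.Subspaces}.

{\bf 2.} Here $pq=6$. By Proposition \ref{Prop.pq} and Lemma \ref{Lem.Blocks}, the gradient of $\Psi$ vanishes on $A\oplus Z$. So the solutions in $W\cap\cU$ form the complex manifold $\{t+w(t)\mid t\in A\oplus Z\}$, of dimension $d$. Its real points form a smooth family of dimension $d$.

The transposed family lies over $B\oplus Z$. The two families meet exactly over $Z$, where $w=0$. For $N=18$ the prime $q$ is odd, and the uniqueness follows from part 2 of Proposition \ref{Prop.Subspaces} and Lemma \ref{Lem.Pure}.

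{\bf 3.} Let $M$ be a family as in the statement, and suppose $\dim M=d$. By Proposition \ref{Prop.Subspaces}, after a transposition, either Lemma \ref{Lem.Pure} or Lemma \ref{Lem.Mixed} applies. Hence $\Psi_{pq}\equiv0$. By Proposition \ref{Prop.pq} we get $pq=6$, i.e., $N\in\{12,18\}$.\qed

\end{document}
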